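\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title[A holomorphic VOA with $c=72$ and one primary of weight two]
{A Holomorphic Vertex Operator Algebra of Central Charge 72 with One Primary of Weight Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

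\begin{abstract}
We construct a tame holomorphic vertex operator algebra of central charge 72 whose subspaces of weight 1, 2 and 3 have dimensions 0, 2 and 168. This improves on the dimensions 0, 12 and 200 found by Gem\"unden and Keller, and leaves a single Virasoro primary of weight two. The construction glues nine copies of $V_{\sqrt2E_8}^+$ along a binary code and orbifolds the result by $(\Z_{31}\rtimes\Z_5)\times\Z_3\times\Z_3$. The same method gives dimensions below $(12,200)$ in weights 2 and 3, with no currents, for every $c\geq72$ divisible by 24 and every $c\geq280$ divisible by 8. No computer calculations are used.
\end{abstract}

\maketitle

\section{Introduction}
In this article we ask how few vectors of low conformal weight a holomorphic vertex operator algebra (VOA) $V=\bigoplus_n V_{(n)}$ of central charge $c=72$ can have. The question comes from the search for extremal VOAs \cite{Hoe,Wit}. Call
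\be
\big(\dim V_{(1)},\ \dim V_{(2)},\ \dim V_{(3)}\big)
\ee
the light spectrum of $V$. The Virasoro descendants of the vacuum contribute $(0,1,1)$, and an extremal VOA with $c=72$ would have nothing else in these weights.

The smallest light spectrum at $c=72$ that we know of in the literature is $(0,12,200)$. Gem\"unden and Keller obtained it in \cite[Theorem 1.1]{GK21} from a non-Abelian orbifold of the VOA of an extremal lattice, improving on their cyclic orbifolds in \cite{GK19}. Later constructions concern other settings. Keller, Roberts and Roberts \cite{KRR} study an orbifold of the Barnes--Wall lattice VOA at $c=128$. Dong, Ren and Wang \cite{DRW} obtain $V_{(1)}=0$ and $\dim V_{(2)}=m$ at $c=3456m$ for large $m$. The theories with large gap of Ji and Tian \cite{JT} are not holomorphic. Our main result is the following.

\begin{thm}\label{thm:main}
There is a tame holomorphic VOA $V$ of central charge $c=72$ with
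$$
\dim V_{(1)}=0\ ,\qquad \dim V_{(2)}=2\ ,\qquad \dim V_{(3)}=168\ .
$$
\end{thm}

The number of Virasoro primaries of weight two thus drops from eleven to one. The construction also works at higher central charge, and the light spectrum stays bounded as $c$ grows.

\begin{thm}\label{thm:range}
For every $k\geq5$ there is a tame holomorphic VOA of central charge $24k$ with light spectrum $(0,6,126)$. Moreover, for every $c\geq72$ divisible by $24$ and every $c\geq280$ divisible by $8$ there is a tame holomorphic VOA $V$ of central charge $c$ with
$$
\dim V_{(1)}=0\ ,\qquad \dim V_{(2)}\leq8\ ,\qquad \dim V_{(3)}\leq178\ .
$$
\end{thm}

Theorem~\ref{thm:main} falls short of the extremal spectrum. That spectrum may not occur at all: Lin and Pei \cite{LP} observed that a conjecture of Segal, Stolz and Teichner forces $\dim V_{(3)}$ to be divisible by 4 when $c=72$. Their argument allows $\dim V_{(2)}=1$, and we have not been able to decide whether this value occurs. We do show that 2 is the smallest value that our construction can give with a group of odd order.

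Let us outline the construction. In place of an extremal lattice we use the VOA $A=V_{\sqrt2E_8}^+$ of central charge 8. Its irreducible modules form a quadratic space over $\F_2$, and holomorphic extensions of $A^{\otimes n}$ come from maximal totally singular subspaces. We take this framework from Shimakura \cite{Sh04,Sh11}. For $n=3$ it gives the moonshine VOA \cite{Mi04,Sh11}, in analogy with the construction of the Leech lattice in \cite{LM}. We attach such an extension $U(C)$ to every binary code $C$. For theorem~\ref{thm:main}, $C$ consists of the $3\times3$ matrices with even row and column sums, and $U(C)$ agrees with $A^{\otimes9}$ up to weight two.

Next we choose the orbifold group. The group $\Aut(A)\cong O^+_{10}(2)$ contains a subgroup $\Gamma=\Z_{31}\rtimes\Z_5$, whose elements of order 31 are not induced by isometries of $\sqrt2E_8$. It fixes only a plane in the 156-dimensional space $A_{(2)}$. The translations of the $3\times3$ grid then identify the nine copies of this plane.

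It remains to count the twisted states. The group $\Gamma$ is effectively cyclic in the sense of \cite{GK21}, so that, as there, its twisted sectors follow from untwisted traces by modular transformations. The translations contribute Hecke transforms of characters of central charge 24, as is familiar from cyclic permutation orbifolds. Related orbifolds at $c=48$, which combine a permutation of two copies of the moonshine VOA with a diagonal group, were considered by Gaiotto and Yin and by Lin, see \cite{Lin}.

Section~\ref{s:orb} collects the orbifold theory that we use. Section~\ref{s:codes} constructs the VOAs $U(C)$ and finds their light states. Section~\ref{s:chars} computes twining characters and shows that our orbifolds are not anomalous. Section~\ref{s:warm} treats the orbifolds by $\Gamma$ alone, and section~\ref{s:ex} proves the two theorems.

\section{Orbifolds and their characters}\label{s:orb}
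\subsection{Twisted modules}
As in \cite{GK21}, \emph{tame} means simple, self-contragredient, of CFT-type, rational and $C_2$-cofinite. Let $V$ be tame and holomorphic. For an automorphism $g$ of finite order $N$ there is a unique irreducible $g$-twisted module $W_g$ \cite{DLM}. Its conformal weight $\rho_g$ lies in $\frac1{N^2}\Z$, and $g$ is said to have \emph{type 0} if $\rho_g\in\frac1N\Z$ \cite{EMS}. An automorphism $h$ commuting with $g$ acts on $W_g$ by an operator $\phi_g(h)$, unique up to a scalar, with $\phi_g(h)Y(v,z)\phi_g(h)^{-1}=Y(hv,z)$. We take $\phi_1(h)=h$ and $\phi_g(1)=1$, and write
\be
T(g,h;\tau)=\tr_{W_g}\,\phi_g(h)\,q^{L_0-c/24}\ .
\ee
For commuting $g,h$ of finite order and $M\in\SL_2(\Z)$, the relation
\be\label{eq:cov}
T(g,h;M\tau)=T(g^{M_{11}}h^{M_{21}},\,g^{M_{12}}h^{M_{22}};\tau)
\ee
holds up to a non-zero constant factor \cite{DLM}.

\subsection{Holomorphic extensions}
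We use the following known results. They are reviewed in \cite[Section 2]{GK21} and \cite{GR}.

\begin{thm}\label{thm:orb}
Let $V$ be a tame holomorphic VOA and $G<\Aut(V)$ a finite solvable group with $\rho_g>0$ for all $g\neq1$.
\begin{enumerate}
\item $V^G$ is tame \cite{Mi15,CM}, and each irreducible $V^G$-module occurs in some $W_g$ \cite{DRX}.
\item The $V^G$-modules form the module category of a twisted Drinfeld double $D^\omega(G)$, with $[\omega]\in H^3(G,U(1))$ \cite{DNR,GR}. The restriction of $[\omega]$ to $\langle g\rangle$ is trivial if and only if $g$ has type 0 \cite{EMS}.
\item If $[\omega]$ is trivial, the $\phi_g$ can be normalized to linear representations of the centralizers $C_G(g)$ such that
$$
V^{\orb(G)}=\bigoplus_{[g]}W_g^{C_G(g)}\ ,
$$
summed over conjugacy classes, is a tame holomorphic VOA \cite{HKL,EG}. Its character is
$$
\frac1{|G|}\sum_{gh=hg}T(g,h;\tau)\ .
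$$
If $24\mid c$, then \eqref{eq:cov} holds exactly in this normalization.
\end{enumerate}
\end{thm}

The last assertion is the modular data of the untwisted double, written in terms of commuting pairs.

\begin{lem}\label{lem:detect}
In the setting of theorem~\ref{thm:orb}, suppose that every Sylow subgroup of $G$ is cyclic or of the form $\Z_p\times\Z_{p^j}$. If all elements of prime power order have type 0, then $[\omega]$ is trivial.
\end{lem}
\begin{proof}
It suffices to restrict to Sylow subgroups, and the cyclic case is clear. By the K\"unneth formula, $H^3(\Z_p\times\Z_{p^j},U(1))\cong H^4(\Z_p\times\Z_{p^j},\Z)$ is the direct sum of cyclic groups of orders $p,p,p^j$ generated by $\xi^2,\xi\zeta,\zeta^2$. Here $\xi,\zeta$ generate the second integral cohomology of the two factors. The restrictions to the factors detect the coefficients of $\xi^2$ and $\zeta^2$. On the subgroup generated by $(1,1)$, the class $\xi\zeta$ restricts to $p^{j-1}$ times a generator, so its coefficient is detected as well.
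\end{proof}

\subsection{Permutation twisted modules}
We also need one case of the classification of Barron, Dong and Mason.

\begin{thm}[\cite{BDM}]\label{thm:BDM}
Let $B$ be a tame VOA of central charge $c$, and let $\sigma$ permute the factors of $B^{\otimes3}$ cyclically. Every eigenvalue of $L_0$ on a $\sigma$-twisted $B^{\otimes3}$-module has the form $\frac c9+\frac h3$, where $h$ is an eigenvalue of $L_0$ on an irreducible $B$-module.
\end{thm}

\section{Holomorphic VOAs from binary codes}\label{s:codes}
\subsection{The building block}
Let $A=V_{\sqrt2E_8}^+$ be the fixed point subalgebra of $V_{\sqrt2E_8}$ under the lift $\theta$ of $-1$. The lattice has 240 vectors of norm 4 and none of norm 2 or 6. Hence
\be\label{eq:dimA}
\dim A_{(1)}=0\ ,\qquad\dim A_{(2)}=36+120=156\ ,\qquad\dim A_{(3)}=64+8\cdot120=1024\ .
\ee
The following facts are due to Griess, Abe, Dong, Li and Shimakura; see \cite{Sh04} and \cite[Section 1]{Sh11}.

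\begin{thm}\label{thm:A}
$A$ is tame. Its irreducible modules $A_\lambda$ are self-contragredient simple currents, labelled by a 10-dimensional quadratic space $(R,Q)$ of plus type over $\F_2$. If $Q(\lambda)=1$, the top space of $A_\lambda$ has weight $\frac12$ and dimension $1$. If $Q(\lambda)=0$ and $\lambda\neq0$, it has weight $1$ and dimension $8$. The action on modules gives an isomorphism $\Aut(A)\cong O(R,Q)$.
\end{thm}

Let $\F=\F_{32}$, with trace $\Tr:\F\to\F_2$. We identify
\be
R=\F\oplus\F\ ,\qquad Q(x,y)=\Tr(xy)\ .
\ee
For a generator $\gamma$ of $\F^*$, define two isometries by
\be
a(x,y)=(\gamma x,\gamma^{-1}y)\ ,\qquad f(x,y)=(x^2,y^2)\ .
\ee
They generate a Frobenius group $\Gamma=\Z_{31}\rtimes\Z_5<\Aut(A)$. It has 30 elements of order 31 and 124 of order 5, and any two commuting elements generate a cyclic group. The element $a$ fixes only $0\in R$, while $f$ fixes $\F_2\oplus\F_2$.

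\subsection{Extensions and lifting}
Let $C$ be a binary linear code on a set $\Omega$ of $n$ points. The subspace
\be
S=\{(x,y):x\in C^\perp\otimes\F,\ y\in C\otimes\F\}\subset R^\Omega
\ee
is totally singular of dimension $5n$, hence maximal. We call its elements \emph{words}. Writing $A_w=\bigotimes_{p\in\Omega}A_{w_p}$, the simple current extension
\be
U(C)=\bigoplus_{w\in S}A_w
\ee
is a tame holomorphic VOA of central charge $8n$ \cite{Sh11,EMS}. For $n=1$ it must be $V_{E_8}$ \cite{DM}. In general, $U(C)$ is an orbifold of $U(0)=V_{E_8}^{\otimes n}$ by the elementary Abelian group $C\otimes\F$.

Let $P$ be a group of permutations of $\Omega$ which preserves $C$ and acts freely. Then
\be
G=\Gamma\times P
\ee
acts on $A^{\otimes n}$, with $\Gamma$ acting diagonally, and preserves $S$.

\begin{lem}\label{lem:lift}
The action of $G$ on $A^{\otimes n}$ extends to an action on $U(C)$.
\end{lem}
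\begin{proof}
By \cite[Theorem 3.3]{Sh04}, the automorphisms of $U(C)$ that restrict to elements of $G$ form a group $\hat G$ with an exact sequence
$$
1\to S^*\to\hat G\to G\to1\ ,\qquad S^*=\Hom(S,\pm1)\ .
$$
Choose a lift $\hat a$ of $a$ of order 31. Then $\langle\hat a\rangle$ is a Sylow subgroup of the normal subgroup $S^*\langle\hat a\rangle$. By the Frattini argument its normalizer maps onto $G$. The normalizer meets $S^*$ in the characters fixed by $a$, and only the trivial character is fixed. So it is a complement to $S^*$.
\end{proof}

We fix such an extension from now on.

\subsection{Grid codes}
\begin{defn}
For $l,k\geq3$ let $C_{l,k}$ be the code on $\Omega=\Z_l\times\Z_k$ consisting of the binary $l\times k$ matrices all of whose row and column sums vanish.
\end{defn}

For this code a word is a pair of matrices $(x,y)$ over $\F$, where $y$ has vanishing row and column sums and $x$ has the form $x_{ij}=r_i+s_j$. By a \emph{rectangle} we mean the four points in which two rows meet two columns. The entries of $x$ on any rectangle sum to zero. Any two rows of $x$ differ by a constant vector, so if one row vanishes, all rows are constant. The same holds for columns.

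\begin{lem}\label{lem:light}
For $C=C_{l,k}$, the words $w\neq0$ such that $A_w$ has conformal weight at most $3$ are the following. In both cases the weight is exactly $3$.
\begin{enumerate}
\item $y=0$, and $x$ is a non-zero constant on a row or column of length three and zero elsewhere.
\item $l=k=3$; $y$ equals $y_0$ on a rectangle and is zero elsewhere; $x$ equals $x_0$ on this rectangle and at the point outside its rows and columns, and is zero elsewhere; and $\Tr(x_0y_0)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a point $p$ \emph{odd} if $\Tr(x_py_p)=1$. Odd points contribute $\frac12$ to the weight, and all other points with $w_p\neq0$ contribute 1. The listed pairs are thus words of weight 3. Conversely, let $w\neq0$ have weight at most 3.

Suppose $y=0$, so that $x$ has at most three non-zero entries. If some row of $x$ vanishes, all rows are constant, and $x$ is supported on one row of length three. Otherwise $l=3$ and each row has exactly one non-zero entry. Any two rows then have a common zero, so they are equal, and $x$ is constant on one column. This gives (1).

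Suppose $y\neq0$. Its support has at most six points, and meets no row or column in exactly one point. So it is a rectangle, a full $2\times3$ or $3\times2$ block, or a $3\times3$ block with one point removed from each row and column. If it has six points, then all six are odd and $x$ vanishes elsewhere.

For a $2\times3$ block, $x$ has a vanishing row and is therefore constant on rows. The sum of $\Tr(x_py_p)$ along a row is then zero, which is incompatible with three odd points. The $3\times2$ block is excluded in the same way. In the remaining case with six points, $y$ takes a single value $y_0$ on its support. The matrix $\Tr(y_0x)\in C^\perp$ is then the indicator function of this support. But some rectangle meets the support in exactly three points, a contradiction.

Finally let the support be a rectangle, on which $y$ takes a single value $y_0$. Let $e$ be the number of odd points and $m$ the number of non-zero entries of $x$ outside the rectangle. The weight is $4-\frac e2+m$. If $m=0$, then $x$ vanishes on a row and on a column, so $x=0$ and the weight is 4. Hence $m=1$ and $e=4$. Now no row or column of $x$ vanishes, since otherwise $x$ would be constant on rows or on columns, giving $m\geq2$. Therefore $l=k=3$, and the additional point lies outside the rows and columns of the rectangle. Summing over the four rectangles through this point shows that all five entries of $x$ agree. This gives (2).
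\end{proof}

In particular $U=U(C_{3,3})$ has $U_{(1)}=0$, $\dim U_{(2)}=9\cdot156=1404$ and
\be\label{eq:dimU}
\dim U_{(3)}=9\cdot1024+6\cdot31\cdot8^3+9\cdot(31\cdot16)\cdot8=140160\ .
\ee

\section{Twining characters}\label{s:chars}
\subsection{Traces on a single factor}
Fix a non-zero invariant bilinear form on each $A_\lambda$. For $u\in\Gamma$, Schur's lemma gives exactly two isometries $X:A_\lambda\to A_{u\lambda}$ with $XY(v,z)X^{-1}=Y(uv,z)$, and they differ by a sign. We say that they \emph{implement} $u$. If $u\lambda=\lambda$, exactly one of them has odd order, because $u$ does. Using this one, we put
\be
Z_\lambda(u;\tau)=\tr_{A_\lambda}\,X\,q^{L_0-1/3}\ .
\ee
For $u=1$ these are the ordinary characters. Since all modules are simple currents, they satisfy
\be\label{eq:SA}
Z_\lambda(1;-1/\tau)=\frac1{32}\sum_{\mu\in R}(-1)^{\langle\lambda,\mu\rangle}Z_\mu(1;\tau)\ ,
\ee
where $\langle\cdot,\cdot\rangle$ is the bilinear form of $Q$ \cite{EMS}.

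\begin{lem}\label{lem:31}
The function $Z_0(u;\tau)$ is the same for all $u\in\Gamma$ of order $31$, and
\begin{align}
Z_0(a;\tau)&=q^{-1/3}\big(1+q^2+q^3+O(q^4)\big)\ ,\label{eq:31a}\\
Z_0(a;-1/\tau)&=q^{10/31-1/3}\big(1+q^{2/31}+q^{3/31}+O(q^{4/31})\big)\ .\label{eq:31b}
\end{align}
The function $\Phi(\tau)=Z_0(a;\tau)^3$ is invariant under $\Gamma_0(31)$.
\end{lem}
\begin{proof}
By lemma~\ref{lem:lift}, $u$ acts on $V_{E_8}=\bigoplus_{x\in\F}A_{(x,0)}$. It permutes the summands with $x\neq0$ cyclically. So its graded trace is $Z_0(u;\tau)$, and its fixed subalgebra in the Lie algebra $E_8$ has dimension 8. All Kac coordinates $s_0,\dots,s_8$ of $u$ are therefore positive \cite[Chapter 8]{Kac}. They satisfy $\sum m_is_i=31$, where the marks $m_i$ sum to 30 and only $m_0$ equals 1. This forces $s_0=2$ and $s_1=\dots=s_8=1$. Thus $u$ is conjugate to $\exp(2\pi i\varrho/31)$, where $\varrho$ is the Weyl vector, with $\varrho^2=620$. This proves the first claim, and Poisson summation gives
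$$
Z_0(a;-1/\tau)=\eta(\tau)^{-8}\sum_{\beta\in E_8}q^{(\beta+\varrho/31)^2/2}\ .
$$
The exponent is $\frac{10}{31}$ for $\beta=0$, and $\frac{41+(\beta,\varrho)}{31}$ for a root $\beta$. The two smallest heights of roots are $-29$ and $-28$, and each occurs once. For $\beta^2\geq4$ the exponent is at least $\frac12(2-\sqrt{20/31})^2>\frac{14}{31}$. This proves \eqref{eq:31b}.

The diagonal action of $a$ on $V_{E_8}^{\otimes3}$ has $\rho_a=\frac{30}{31}$, so it has type 0. All its non-trivial powers have trace $\Phi$. By \eqref{eq:cov}, $\Phi$ is invariant under $\Gamma_0(31)$. Now $\Phi(\tau)=q^{-1}+O(q)$ because $A_{(1)}=0$, and by \eqref{eq:31b}
$$
\Phi(-1/(31\tau))=q^{-1}\big(1+q^2+q^3+O(q^4)\big)^3\ .
$$
The difference of these two modular functions is holomorphic on the upper half plane and vanishes at $\infty$. It changes sign under $\tau\mapsto-1/(31\tau)$, so it also vanishes at the other cusp. Hence it is zero, and \eqref{eq:31a} follows.
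\end{proof}

For $\lambda=(x,y)\in\F_2\oplus\F_2$ we abbreviate $Z_{xy}(\tau)=Z_\lambda(f;\tau)$, and define
\be\label{eq:fourier}
\tilde Z_{xy}(\tau)=\frac12\sum_{x',y'\in\F_2}(-1)^{xy'+yx'}Z_{x'y'}(-1/\tau)\ .
\ee

\begin{lem}\label{lem:5}
The functions $Z_{xy}$ do not change when $f$ is replaced by a non-trivial power. Their leading terms are
\be\label{eq:5a}
q^{1/3}Z_{00}=1+q^2+4q^3+\dots,\qquad q^{1/3}Z_{10}=q^{1/3}Z_{01}=-2q+\dots,\qquad q^{1/3}Z_{11}=q^{1/2}+\dots,
\ee
and those of their transforms are
\be\label{eq:5b}
\begin{aligned}
q^{1/3}\tilde Z_{00}&=3q^{2/5}+\dots,&\qquad q^{1/3}\tilde Z_{10}&=2q^{2/5}+\dots,\\
q^{1/3}\tilde Z_{01}&=2q^{2/5}+\dots,&\qquad q^{1/3}\tilde Z_{11}&=q^{3/10}+\dots.
\end{aligned}
\ee
\end{lem}
\begin{proof}
Let $L=\sqrt2E_8$, and let $g$ be an isometry of $L$ of order 5 without non-zero fixed vectors, for instance a Coxeter element of $A_4\oplus A_4\subset E_8$. All inner products in $L$ are even, so $V_L$ can be built with trivial cocycle, and $g$ acts on it in the obvious way, commuting with $\theta$. The irreducible $A$-modules are the $V_{\beta+L}^\pm$ with $\beta\in L^*/L$, and the two halves $V_L^{T_\chi,\pm}$ of the $\theta$-twisted modules, with $\chi$ a character of $L/2L$ \cite{AD}. So $g$ fixes exactly four of them, those with $\beta=0$ or $\chi=1$.

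In $O(R,Q)$, all elements of order 5 whose fixed space is a hyperbolic plane are conjugate. Indeed, such an element turns the orthogonal complement of its fixed space into a non-degenerate Hermitian plane over $\F_{16}$, and there is only one such plane. Hence every non-trivial power of $f$ is conjugate to $g$ in $\Aut(A)$. The isometry $(x,y)\mapsto(y,x)$ commutes with $f$, so the two fixed modules of conformal weight 1 have the same trace. This proves the first claim and $Z_{10}=Z_{01}$.

Only oscillator states contribute to the traces of $g$. We have $\det(1-zg)=(1-z^5)^2/(1-z)^2$. With
$$
t(\tau)=\frac{\eta(\tau)^2}{\eta(5\tau)^2}=q^{-1/3}(1-2q-q^2+2q^3+\dots)\ ,
$$
the traces of $g$ and $g\theta$ on $V_L$ and on $V_L^{T_1}$ are therefore
\begin{align*}
Z_{00}+Z_{10}&=t(\tau)\ ,& Z_{00}-Z_{10}&=\frac{t(2\tau)}{t(\tau)}=q^{-1/3}(1+2q+3q^2+6q^3+\dots)\ ,\\
Z_{11}+Z_{01}&=\frac{t(\tau/2)}{t(\tau)}\ ,& Z_{11}-Z_{01}&=\frac{t(\tau)^2}{t(\tau/2)\,t(2\tau)}\ .
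\end{align*}
This gives \eqref{eq:5a}. Next, $t(-1/\tau)=5\tilde t(\tau)$, where $\tilde t(\tau)=\eta(\tau)^2/\eta(\tau/5)^2=q^{1/15}(1+2q^{1/5}+\dots)$. Inserting this in \eqref{eq:fourier} we find
\begin{align*}
\tilde Z_{00}+\tilde Z_{10}&=5\tilde t(\tau)\ ,&\tilde Z_{00}-\tilde Z_{10}&=\frac{\tilde t(2\tau)}{\tilde t(\tau)}\ ,\\
\tilde Z_{11}+\tilde Z_{01}&=\frac{\tilde t(\tau/2)}{\tilde t(\tau)}\ ,&\tilde Z_{11}-\tilde Z_{01}&=\frac{\tilde t(\tau)^2}{\tilde t(\tau/2)\,\tilde t(2\tau)}\ .
\end{align*}
The expressions in the first line start with $5q^{1/15}$ and $q^{1/15}$. Those in the second line are $q^{-1/30}(1\pm2q^{1/10}+\dots)$. This gives \eqref{eq:5b}.
\end{proof}

\subsection{Traces on $U(C)$}
\begin{lem}\label{lem:trace}
Let $g=(u,\sigma)\in G$, where $\sigma$ has order $m$. On $U(C)$ we have
\be\label{eq:trace}
T(1,g;\tau)=\sum_{w\in S,\ gw=w}\epsilon_g(w)\prod_pZ_{w_p}(u^m;m\tau)\ ,
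\ee
where $p$ runs over representatives of the $n/m$ cycles of $\sigma$. Here $\epsilon_g(w)=\pm1$ and $\epsilon_g(0)=1$. If $m$ is odd, all signs equal $1$.
\end{lem}
\begin{proof}
Only the $A_w$ with $gw=w$ contribute, and the term $w=0$ is clear. The $A_w$ are self-contragredient and pairwise inequivalent. So the invariant form of $U(C)$ restricts on each of them to a non-zero multiple of the product form, and $g$ preserves this form.

Along each cycle of $\sigma$, choose isometries $A_{w_p}\to A_{w_{\sigma p}}$ implementing $u$, with signs such that their product around the cycle has odd order. Together with the permutation of the tensor factors they define an isometry $X$ of $A_w$. Its graded trace is the product in \eqref{eq:trace}. Both $X$ and $g$ implement the same automorphism of $A^{\otimes n}$, so $g=\pm X$ on $A_w$. If $m$ is odd, then $g$ and $X$ both have odd order, and the sign is $+$.
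\end{proof}

For $\sigma=1$, lemmas~\ref{lem:31} and \ref{lem:5} show that $T(1,u;\tau)$ depends only on the order of $u\in\Gamma$. The words fixed by $f$ form the self-dual subspace $C^\perp\oplus C$ of $(\F_2\oplus\F_2)^\Omega$. Using Poisson summation on this finite group for the second formula, we obtain
\be\label{eq:twisted}
T(1,a;-1/\tau)=Z_0(a;-1/\tau)^n\ ,\qquad T(1,f;-1/\tau)=\sum_{x\in C^\perp,\ y\in C}\ \prod_{p\in\Omega}\tilde Z_{x_py_p}(\tau)\ .
\ee
By \eqref{eq:5b} the term $(x,y)$ has positive leading coefficient, and it starts at the conformal weight
\be\label{eq:wt5}
\frac{2n}5-\frac{|x\cap y|}{10}\ ,
\ee
where $x\cap y$ is the intersection of the supports.

\subsection{Conformal weights and anomalies}
\begin{prop}\label{prop:weights}
Let $1\neq g=(u,\sigma)\in G$, where $\sigma$ has order $m$, and put $\rho(m)=\frac n3\big(1-\frac1{m^2}\big)$.
\begin{enumerate}
\item If $m=1$, then $g$ has type 0 and $\rho_g\geq\frac{3n}{10}$.
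\item If $u^m\neq1$, then $\rho_g>\rho(m)$. If $u^m=1$, then $\rho_g\in\rho(m)+\frac1{2m}\Z_{\geq0}$.
\item If $u=1$, then $\rho_g=\rho(m)$, and the leading coefficient of $T(1,g;-1/\tau)$ is $32^{-n/m}\sum_{gw=w}\epsilon_g(w)$.
\end{enumerate}
\end{prop}
\begin{proof}
The leading exponent of $T(1,g;-1/\tau)$ is $\rho_g-\frac n3$. By \eqref{eq:twisted}, $\rho_a=\frac{10n}{31}$, and $\rho_f$ is the minimum of \eqref{eq:wt5}. Since $|x\cap y|$ is even and at most $n$, this proves (1).

Now replace $\tau$ by $-1/\tau$ in \eqref{eq:trace}. Each of the $n/m$ factors becomes a series in powers $q^{(h-1/3)/m}$. If $u^m\neq1$, then $h\geq\frac3{10}$ by lemmas~\ref{lem:31} and \ref{lem:5}. If $u^m=1$, then $h\in\frac12\Z_{\geq0}$ by \eqref{eq:SA}. This proves (2).

For $u=1$, \eqref{eq:SA} shows that the coefficient at weight $\rho(m)$ is the number given in (3). Since $a$ commutes with $g$, the traces of $g$ on $A_w$ and $A_{aw}$ agree, so $\epsilon_g(aw)=\epsilon_g(w)$. As $\langle a\rangle$ acts freely on non-zero words, $\sum\epsilon_g(w)\equiv1\pmod{31}$. The coefficient is therefore non-zero.
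\end{proof}

\begin{cor}\label{cor:anomaly}
The hypotheses of theorem~\ref{thm:orb} hold for $G=\Gamma\times P$ acting on $U(C)$, and $[\omega]$ is trivial, in each of the following cases:
\begin{enumerate}
\item $C$ is arbitrary and $P$ is trivial;
\item $C=C_{3,3}$, $C_{4,5}$ or $C_{4,7}$, and $P$ consists of all translations of the grid;
\item $C=C_{3,k}$, and $P=\Z_k$ permutes the columns cyclically.
\end{enumerate}
\end{cor}
\begin{proof}
$G$ is solvable, its Sylow subgroups are as in lemma~\ref{lem:detect}, and $\rho_g>0$ for $g\neq1$ by proposition~\ref{prop:weights}. Let $g=(u,\sigma)$ have prime power order, where $\sigma$ has order $m$. We need to show that $g$ has type 0, and we may assume $m>1$. Then $u^m=1$ and $g$ has order $m$. In all cases listed, $3\nmid m$ or $3\mid\frac nm$, so that
$$
\rho(m)=\frac nm\cdot\frac{m^2-1}{3m}\in\frac1m\Z\ .
$$
If $m$ is odd, then $\rho_g\in\frac1{2m}\Z\cap\frac1{m^2}\Z=\frac1m\Z$. If $m$ is even, then $u=1$ and $\rho_g=\rho(m)$.
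\end{proof}

\section{Warm-up: Orbifolds by $\Z_{31}\rtimes\Z_5$}\label{s:warm}
Let $\chi_C$ denote the character of $U(C)^{\orb(\Gamma)}$. We need it for $C_{3,3}$ and for two codes of length three, the zero code $O$ and the even weight code $E$. The VOAs $U(O)$ and $U(E)$ are $V_{E_8}^{\otimes3}$ and the moonshine VOA \cite{Sh11}.

\begin{prop}\label{prop:Gamma}
We have
$$
\chi_O=q^{-1}+O(q)\ ,\qquad\chi_E=q^{-1}+24+O(q)\ ,\qquad\chi_{C_{3,3}}=q^{-3}+18q^{-1}+1128+O(q)\ .
$$
\end{prop}
\begin{proof}
In all three cases $24\mid c$, so \eqref{eq:cov} is exact. The commuting pairs in $\Gamma$ are $(1,1)$ and, for each $u\neq1$, the pairs $(1,u)$ and $(u,u^j)$. We have $T(u,1;\tau)=T(1,u;-1/\tau)$ and $T(u,u^j;\tau)=T(u,1;\tau+j)$.

Fix an integer weight $h$ and let $D=\dim U(C)_{(h)}$. For $u$ of order $p$, let $b_p$ be the trace of $u$ on $U(C)_{(h)}$, and $d_p$ the dimension of the weight $h$ subspace of $W_u$. The weight $h$ subspace of the orbifold then has dimension
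\be\label{eq:count}
\frac{D+30\,(b_{31}+31d_{31})+124\,(b_5+5d_5)}{155}\ .
\ee
We claim that these numbers are as follows.
\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
$C$&$h$&$D$&$b_{31}$&$d_{31}$&$b_5$&$d_5$&\eqref{eq:count}\\
\midrule
$O$&1&744&0&0&$-6$&0&0\\
$E$&1&0&0&0&0&6&24\\
$C_{3,3}$&1&0&0&0&0&0&0\\
$C_{3,3}$&2&1404&9&0&9&0&18\\
$C_{3,3}$&3&140160&9&9&$-30$&48&1128\\
\bottomrule
\end{tabular}
\end{center}
The columns $b_{31}$ and $d_{31}$ are read off from the $n$-th powers of \eqref{eq:31a} and \eqref{eq:31b}. For $b_5$ we use \eqref{eq:trace} and \eqref{eq:5a}, and for $d_5$ we use \eqref{eq:twisted}, \eqref{eq:wt5} and \eqref{eq:5b}.

For $C=O$ there are $3\cdot31$ words of weight 1, so $D=744$. Three of them are fixed by $f$, each with trace $-2$. Since $y=0$, the $f$-twisted module starts at weight $\frac65$.

For $C=E$ the component $x$ of a word is constant, and there are no words of weight 1. Hence $D=b_5=0$. The weight \eqref{eq:wt5} equals 1 for $x=(1,1,1)$ and the three non-zero $y\in E$, and is larger otherwise. Each of these three terms has leading coefficient 2, so $d_5=6$.

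For $C=C_{3,3}$ the values of $D$ were found in section~\ref{s:codes}. Among the words in lemma~\ref{lem:light}, $f$ fixes six of the first kind and nine of the second. Thus $b_5=0$ at weight 1, $b_5=9$ at weight 2, and at weight 3
$$
b_5=9\cdot4+6\cdot(-2)^3+9\cdot(-2)=-30\ .
$$
The non-zero elements of $C_{3,3}$ are the nine rectangles and the complements of the six permutation matrices. So $|x\cap y|\leq6$, and the weight \eqref{eq:wt5} is at least $\frac{18}5-\frac6{10}=3$. Equality requires that $y$ is the complement of a permutation matrix and that $x$ equals 1 on the support of $y$. The complement of $x$ is then an element of $C^\perp$ supported within this permutation matrix, so it vanishes by lemma~\ref{lem:light}. There are thus six such terms $\tilde Z_{11}^6\tilde Z_{10}^3$, and $d_5=6\cdot2^3=48$.
\end{proof}

\section{Examples with $c\geq72$}\label{s:ex}
\subsection{The orbifold for $c=72$}
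Let $U=U(C_{3,3})$ and $G=\Gamma\times P$, where $P=\Z_3\times\Z_3$ is the translation group of the grid. By corollary~\ref{cor:anomaly},
\be
V=U^{\orb(G)}
\ee
is a tame holomorphic VOA of central charge 72. We sort the terms of its character by their components in $P$:
\be\label{eq:chiV}
\chi_V(\tau)=\frac19\sum_{\sigma,\sigma'\in P}K(\sigma,\sigma';\tau)\ ,\qquad
K(\sigma,\sigma';\tau)=\frac1{155}\sum_{\substack{u,u'\in\Gamma\\ uu'=u'u}}T\big((u,\sigma),(u',\sigma');\tau\big)\ .
\ee
The functions $K$ again satisfy \eqref{eq:cov}, and $K(1,1;\tau)=\chi_{C_{3,3}}(\tau)$. The next two lemmas treat the remaining pairs.

\begin{lem}\label{lem:cyclic}
Let $1\neq\sigma\in P$. Put $C_\sigma=O$ if $\sigma$ translates along rows or columns, and $C_\sigma=E$ if it translates along a diagonal. Then $K(1,\sigma;\tau)=\chi_{C_\sigma}(3\tau)$.
\end{lem}
\begin{proof}
A word fixed by $\sigma$ is constant on the three cycles of $\sigma$, so we can regard it as an element of $R^3$. If the cycles are rows or columns, then $y=0$ and $x$ is arbitrary. If they are diagonals, the condition on $y$ is that its three values sum to zero, and the condition on $x$ is that its three values agree. In both cases we obtain exactly the words of $U(C_\sigma)$. Write $T_\sigma$ for the twining characters of this VOA.

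The orders of $v\in\Gamma$ and $\sigma$ are coprime, so a word is fixed by $(v,\sigma)$ if and only if it is fixed by both $v^3$ and $\sigma$. Lemma~\ref{lem:trace} therefore gives
$$
T(1,(v,\sigma);\tau)=T_\sigma(1,v^3;3\tau)\ .
$$
Let $u,u'\in\Gamma$ commute, and let $v$ generate $\langle u,u'\rangle$. Choose $M\in\SL_2(\Z)$ with $M\equiv1\pmod3$, $v^{M_{21}}=u$ and $v^{M_{22}}=u'$. Then
$$
3\,(M\tau)=M'(3\tau)\ ,\qquad M'=\begin{pmatrix}M_{11}&3M_{12}\\ M_{21}/3&M_{22}\end{pmatrix}\in\SL_2(\Z)\ .
$$
Applying \eqref{eq:cov} in both VOAs, we get
$$
T\big((u,1),(u',\sigma);\tau\big)=T(1,(v,\sigma);M\tau)=T_\sigma(1,v^3;M'(3\tau))=T_\sigma(u,u'^3;3\tau)\ .
$$
The claim follows, since $(u,u')\mapsto(u,u'^3)$ permutes the commuting pairs of $\Gamma$.
\end{proof}

\begin{lem}\label{lem:noncyclic}
If $\sigma$ and $\sigma'$ generate $P$, the coefficient of $q^j$ in $K(\sigma,\sigma';\tau)$ vanishes for all integers $j\leq0$.
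\end{lem}
\begin{proof}
Let $g=(u,\sigma)$ and $g'=(u',\sigma')$ commute. By proposition~\ref{prop:weights}, $\rho_g\geq\frac83$. So we only need to show that $\phi_g(g')$ has trace zero on the weight 3 subspace of $W_g$.

Let $B=A^\Gamma$. By lemma~\ref{lem:lift} with $n=1$, $B$ is the fixed point subalgebra of $V_{E_8}$ under a solvable group of order $2^5\cdot155$. By theorem~\ref{thm:orb}(1), $B$ is tame, and all weights of its irreducible modules are rational with denominators prime to 3.

The three cycles of $\sigma$ give three commuting subalgebras $B^{\otimes3}\subset U$. On each of them $g$ acts as the cyclic permutation. Let $L_0^{(1)},L_0^{(2)},L_0^{(3)}$ be their Virasoro zero modes on $W_g$. These commute, and their sum is $L_0$. Since $\sigma'$ permutes the cycles of $\sigma$ cyclically, conjugation by $\phi_g(g')$ permutes the $L_0^{(i)}$ cyclically. At weight 3, only the joint eigenvalue $(1,1,1)$ can therefore contribute to the trace. By theorem~\ref{thm:BDM} the eigenvalues of $L_0^{(i)}$ have the form $\frac89+\frac h3$, with $h$ a weight of an irreducible $B$-module. The value 1 would require $h=\frac13$, which is impossible.
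\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $\langle\sigma\rangle$ be one of the four subgroups of $P$ of order 3, and write $\chi_{C_\sigma}=q^{-1}+d_\sigma+O(q)$. This function is invariant under $\SL_2(\Z)$. By lemma~\ref{lem:cyclic} and \eqref{eq:cov}, the sum of $K$ over the eight pairs generating $\langle\sigma\rangle$ is
$$
2\chi_{C_\sigma}(3\tau)+2\sum_{j=0}^2\chi_{C_\sigma}\Big(\frac{\tau+j}3\Big)=2q^{-3}+8d_\sigma+O(q)\ .
$$
By proposition~\ref{prop:Gamma}, $d_\sigma=0$ for two of the subgroups and $d_\sigma=24$ for the other two. Only integer powers of $q$ occur in $\chi_V$, so by lemma~\ref{lem:noncyclic} the pairs generating $P$ do not affect its polar and constant terms. Thus \eqref{eq:chiV} becomes
\be
\chi_V=\frac19\Big(q^{-3}+18q^{-1}+1128+8q^{-3}+8\cdot48\Big)+O(q)=q^{-3}+2q^{-1}+168+O(q)\ ,
\ee
which is the claimed light spectrum.
\end{proof}

\subsection{Orbifolds for $c>72$}
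For larger grids almost all twisted states have weight greater than 3, and the count is easier.

\begin{prop}\label{prop:large}
For the groups of corollary~\ref{cor:anomaly}, the tame holomorphic VOA $U(C)^{\orb(G)}$ has the following light spectrum.
\begin{center}
\begin{tabular}{llll}
\toprule
$C$&$P$&$c$&light spectrum\\
\midrule
$C_{3,4}$&$\Z_4$&$96$&$(0,6,d)$ with $d\leq160$\\
$C_{3,k}$, $k\geq5$&$\Z_k$&$24k$&$(0,6,126)$\\
$C_{4,5}$&$\Z_4\times\Z_5$&$160$&$(0,2,10)$\\
$C_{4,7}$&$\Z_4\times\Z_7$&$224$&$(0,2,10)$\\
\bottomrule
\end{tabular}
\end{center}
\end{prop}
\begin{proof}
By \eqref{eq:dimA}, \eqref{eq:31a} and \eqref{eq:5a},
$$
\dim A_{(2)}^\Gamma=\frac{156+30+124}{155}=2\ ,\qquad\dim A_{(3)}^\Gamma=\frac{1024+30+124\cdot4}{155}=10\ .
$$
Each orbit of $P$ on $\Omega$ thus contributes $(0,2,10)$ to the invariants in $A^{\otimes n}$. For $C_{4,5}$ and $C_{4,7}$ there is one orbit, and by lemma~\ref{lem:light} there are no other untwisted light states. For $C_{3,k}$ with $k\geq4$ there are three orbits, and the remaining light words are supported on the columns, which $P$ permutes regularly. The 31 words on a given column form one $\Gamma$-orbit with stabilizer $\langle f\rangle$. They contribute $\frac15\big(8^3+4\cdot(-2)^3\big)=96$ invariants of weight 3. The untwisted sector therefore gives $(0,6,126)$.

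In all cases $n\geq12$. By proposition~\ref{prop:weights}, every $g\neq1$ has $\rho_g>3$, with one exception: for $n=12$ the involution $\sigma\in P$ has $\rho_\sigma=3$. Let $\mu$ be the dimension of the top space of $W_\sigma$. A word fixed by $\sigma$ is determined by its first two columns, and there are $32^4$ choices for each of $x$ and $y$. So $\mu\leq32^{8-6}=1024$ by proposition~\ref{prop:weights}(3).

By lemma~\ref{lem:trace}, $T(1,(a,\sigma);\tau)=\Phi(2\tau)^2$. For $31\nmid j$, choose $M\in\Gamma_0(31)$ with $M_{22}$ even and $M_{22}\equiv j\pmod{31}$. Then $M_{21}$ is odd, and
$$
2\,(M\tau)=M'(\tau/2)\ ,\qquad M'=\begin{pmatrix}2M_{11}&M_{12}\\ M_{21}&M_{22}/2\end{pmatrix}\in\Gamma_0(31)\ .
$$
From \eqref{eq:cov} and lemma~\ref{lem:31} we get $T(\sigma,a^j;\tau)=\Phi(\tau/2)^2=q^{-1}+\dots$. Hence $a^j$ has trace 1 on the top space of $W_\sigma$. This space contributes at most $(\mu+30)/31\leq34$ invariants, so $d\leq160$.
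\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:range}]
If $24\mid c$, use theorem~\ref{thm:main} and proposition~\ref{prop:large}. Any other $c\geq280$ divisible by 8 has the form $160+24k$ or $224+24k$ with $k\geq3$. Take the tensor product of the corresponding two VOAs. Neither factor has vectors of weight 1, so their light spectra add. The result is at most $(0,\,2+6,\,10+168)$.
\end{proof}

\subsection{A bound for groups of odd order}
One might hope to remove the last primary of weight two by changing the gluing or the group. This cannot be done with a group of odd order.

\begin{lem}
Let $H$ be a group of automorphisms of $A^{\otimes n}$ of odd order. Any VOA $V$ that contains $(A^{\otimes n})^H$ with the same conformal vector has $\dim V_{(2)}\geq2$.
\end{lem}
\begin{proof}
The weight 2 subspace of $A^{\otimes n}$ is a self-dual representation of $H$ of even dimension $156n$. A group of odd order has no non-trivial self-dual irreducible representation, so the non-trivial constituents occur in dual pairs. The space of invariants thus has even dimension. It contains the conformal vector, so it is not zero.
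\end{proof}

The value $\dim V_{(2)}=2$ in theorem~\ref{thm:main} is therefore optimal among all holomorphic extensions of such subalgebras of $A^{\otimes9}$.

\end{document}
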